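\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Brent's Insertion Method via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent's insertion method lets a new key displace one old key. In return, a random stored key can be found in $O(1)$ expected time, however full the hash table is. Kuszmaul recently gave the first proof of this guarantee, along with an $O(\epsilon^{-1})$ bound on the expected insertion time at load factor $1-\epsilon$. His proof keeps track of \emph{spoiled randomness}, that is, of the hash values that earlier insertions have already examined.

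This note proves both bounds without keeping track of anything that earlier insertions examined. A union bound shows that \emph{every} possible set of free slots is within easy reach of many keys. An insertion then only has to wait until it lands on one of those keys, and the waiting time is a geometric random variable.
\end{abstract}

\section{Introduction}

More than fifty years ago, Brent \cite{Brent73} proposed a small change to the way that keys are inserted into an open-addressed hash table. His calculations and experiments indicated that, with this change, the average cost of finding a stored key stays bounded even as the last slot is filled.

We study the method in the same model as Kuszmaul \cite{Kuszmaul26}. The table has $n$ slots. Each key $y$ has a \emph{probe sequence} $h_1(y),h_2(y),\ldots$, and all of the values $h_i(y)$ are independent and uniform in $[n]$. A query scans the probe sequence from the beginning. It therefore finds a stored key $y$ after $c(y)$ steps, where the \emph{cost} $c(y)$ is the least $k$ such that $y$ is in slot $h_k(y)$. To insert a key $x$, round $i$ tries to put $x$ in its $i$-th slot. Failing that, it tries for each $j<i$ to put $x$ in its $j$-th slot, by pushing the occupant $i-j$ steps along the occupant's own probe sequence (Algorithm~\ref{alg:brent}).

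\begin{algorithm}
\caption{Inserting a key $x$ by Brent's method}
\label{alg:brent}
\begin{algorithmic}[1]
\For{rounds $i=1,2,\ldots$}
    \If{slot $h_i(x)$ is free}
        \State store $x$ there and stop
    \EndIf
    \For{$j=1,\ldots,i-1$}
        \State $y\gets$ the key in slot $h_j(x)$
        \If{slot $h_{c(y)+i-j}(y)$ is free}
            \State move $y$ there, store $x$ in slot $h_j(x)$, and stop
        \EndIf
    \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Costs are not stored in the table, so an insertion has to find $c(y)$ by querying $y$. As in \cite{Kuszmaul26}, we charge for this once for each $j$. (Remark~\ref{rem:recompute} shows that one can even afford to repeat the query in every iteration.)

The method inspired several refinements \cite{Mallach77,GonnetMunro79,MunroCelis86}, but it had no rigorous analysis until Kuszmaul \cite{Kuszmaul26} established the following theorem in 2026. Our contribution is a simpler proof.

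\begin{theorem}\label{thm:main}
Let $0\le\epsilon<1/2$, and build a table of size $n$ by inserting $(1-\epsilon)n$ keys with Brent's method. A query for a uniformly random stored key takes $O(1)$ expected time. If $\epsilon>0$, then inserting one more key takes $O(\epsilon^{-1})$ expected time.
\end{theorem}

The proof in \cite{Kuszmaul26} classifies each probe as fresh or spoiled, according to whether its hash value has been examined before. It bounds the number of spoiled values with a high-probability coupon-collector theorem, and applies Markov's inequality and a Chernoff bound to show that an insertion meets many keys with few spoiled values. It then counts the fresh probes made on those keys and sums the resulting tail bound. We replace all of these steps with one union bound and the second moment of a geometric random variable. The resulting argument never asks which hash values have been examined, or whether the probes of an insertion are distinct.

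We keep the last step of \cite{Kuszmaul26}, which obtains the query time by adding up the rounds of all insertions. Our union bound is the standard way to prove that a random bipartite graph expands, and expansion has long been used to bound the distance to a free slot in $d$-ary cuckoo hashing \cite{FPSS05,FPS13}. What is new here is the observation that a single step of expansion suffices for Brent's method.

Other open-addressed tables with constant amortized expected query time are now known \cite{BKZ24,FKK24}, including one whose insertions also take constant expected time \cite{FKK26}. These tables are considerably more elaborate than Brent's, and we use no results about them.

\section{The Analysis}

The goal is to show that an insertion at load factor $1-\epsilon$ lasts about
\[
t=\lceil \epsilon^{-1/2}\rceil
\]
rounds. Say that a key $y$ \emph{reaches} a set $S$ of slots if at least one of $h_1(y),\ldots,h_t(y)$ lies in $S$. A fixed set of $\epsilon n$ slots is reached by about a $\sqrt{\epsilon}$ fraction of the keys. If the same is true of the set of free slots, then the new key should land on such a key within about $t$ rounds, and should be able to displace it within $t$ more.

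The obstacle is that the set of free slots is not fixed: it depends on the very hash values in question. There are, however, only $e^{O(\epsilon n\log\epsilon^{-1})}$ candidates for this set, and each one misbehaves with probability $e^{-\Omega(\sqrt{\epsilon}\,n)}$. So we can handle all of them at once. Throughout, $\epsilon n$ is an integer.

\begin{lemma}\label{lem:reach}
There is a constant $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Given $(1-\epsilon)n$ keys, with probability at least $1-\epsilon^2$, every set of $\epsilon n$ slots is reached by at least $\sqrt{\epsilon}\,n/8$ of the keys.
\end{lemma}

\begin{proof}
Fix a set $S$ of $\epsilon n$ slots. Each key reaches $S$ independently with probability $1-(1-\epsilon)^t\ge 1-e^{-\sqrt{\epsilon}}\ge\sqrt{\epsilon}/2$. The number $X$ of keys that reach $S$ is thus binomial, with mean $\mu\ge\sqrt{\epsilon}\,n/4$. By the Chernoff bound $\Pr[X\le\mu/2]\le e^{-\mu/8}$, the probability that some $S$ violates the lemma is at most
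\[
\binom{n}{\epsilon n}\,e^{-\sqrt{\epsilon}\,n/32}
\;\le\;
\left(\frac{e}{\epsilon}\cdot e^{-1/(32\sqrt{\epsilon})}\right)^{\epsilon n}.
\]
The base is at most $\epsilon^2$ once $\epsilon$ is below a small enough constant $\epsilon_0$, and the exponent is at least~$1$.
\end{proof}

We need just two facts about the algorithm, both deterministic.
\begin{itemize}
\item[(A)] For every stored key $y$, the slots $h_1(y),\ldots,h_{c(y)}(y)$ are occupied.
\item[(B)] An insertion that lasts $r$ rounds raises the total cost of the stored keys by at most $r$.
\end{itemize}
Fact (A) holds because occupied slots stay occupied, and because the algorithm tries each slot of a key's probe sequence before it advances the key past that slot. For (B), the new key is put in its $j$-th slot for some $j\le r$, and at most one old key advances, by $r-j$ steps.

We can now bound the number of rounds.

\begin{lemma}\label{lem:rounds}
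Let $0<\epsilon\le1$. If a key $x$ is inserted after $(1-\epsilon)n$ other keys, then the number $R$ of rounds satisfies $\E[R^2]=O(\epsilon^{-1})$.
\end{lemma}

\begin{proof}
Condition on the \emph{entire} probe sequences of the old keys. This determines the table and reveals nothing about the probe sequence of $x$. Call a slot \emph{good} if it is free, or if it holds a key that reaches the set of free slots. Let $p$ be the fraction of slots that are good, and let $J$ be the first index for which $h_J(x)$ is good.

We claim that $R\le J+t$. This is clear if $h_J(x)$ is free. Otherwise $h_J(x)$ holds a key $y$ such that $h_a(y)$ is free for some $a\le t$, and (A) forces $a>c(y)$. Round $J+a-c(y)$ tries to move $y$ to $h_a(y)$, so the insertion ends in that round or earlier.

Under our conditioning, $J$ is geometric with parameter $p$, so its second moment is at most $2/p^2$. Removing the conditioning gives
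\[
\E[R^2]\;\le\;2t^2+2\,\E[J^2]\;\le\;2t^2+4\,\E[p^{-2}].
\]
Free slots are good, so $p\ge\epsilon$ always. This finishes the proof if $\epsilon>\epsilon_0$. If $\epsilon\le\epsilon_0$, then Lemma~\ref{lem:reach} covers every set of $\epsilon n$ slots, and in particular the set of free slots. Hence $p\ge\sqrt{\epsilon}/8$ except with probability $\epsilon^2$, and
\[
\E[p^{-2}]\;\le\;64\,\epsilon^{-1}+\epsilon^2\cdot\epsilon^{-2}\;=\;O(\epsilon^{-1}).\qedhere
\]
\end{proof}

Both parts of the theorem follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the total cost of the $(1-\epsilon)n$ stored keys. By Lemma~\ref{lem:rounds} and Jensen's inequality, an insertion that starts with $f$ free slots lasts $O(\sqrt{n/f})$ expected rounds. By (B),
\[
\E[Q]\;\le\;\sum_{f=1}^{n}O\big(\sqrt{n/f}\big)\;=\;O(n).
\]
There are at least $n/2$ keys, so a random one has expected cost $O(1)$.

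Now let $\epsilon>0$ and insert one more key $x$. Round $i$ tests at most $i$ slots, so all of the tests together take expected time $O(\E[R^2])=O(\epsilon^{-1})$. It remains to pay for finding the costs $c(y)$. Condition again on the old probe sequences. The occupant of $h_j(x)$ is queried only if $h_1(x),\ldots,h_{j-1}(x)$ are all occupied, which has probability $(1-\epsilon)^{j-1}$. Independently of this event, the cost of the occupant (taken to be $0$ for a free slot) has mean $Q/n$. The expected time spent on these queries is therefore of order at most
\[
\sum_{j\ge1}(1-\epsilon)^{j-1}\cdot\frac{\E[Q]}{n}\;=\;O(\epsilon^{-1}).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:recompute}
The insertion bound also holds for an implementation that finds $c(y)$ from scratch in every iteration of the inner loop. Condition on the old probe sequences, and consider the work done on slot $h_j(x)$ in round $i\ge j$. Since $R\le J+t$, this round takes place only if none of $h_1(x),\ldots,h_{i-t-1}(x)$ is good. At least $i-t-2$ of these conditions are independent of $h_j(x)$. The conditional expected insertion time is thus of order at most
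\[
(1+Q/n)\sum_{i\ge1} i\,(1-p)^{\max\{0,\,i-t-2\}}\;=\;O\big((1+Q/n)(t^2+p^{-2})\big).
\]
Fact (B), Lemma~\ref{lem:rounds} and Minkowski's inequality give $\E[Q^2]^{1/2}\le\sum_{f=1}^n O(\sqrt{n/f})=O(n)$. The bounds on $p$ in the proof of Lemma~\ref{lem:rounds} give $\E[p^{-4}]\le O(\epsilon^{-2})+\epsilon^2\cdot\epsilon^{-4}=O(\epsilon^{-2})$. By the Cauchy--Schwarz inequality, the expected insertion time is $O(\epsilon^{-1})$.
\end{remark}

\end{document}
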